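\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mss}{\mathcal{M}^{\mathrm{ss}}}
\newcommand{\Ms}{\mathcal{M}^{\mathrm{s}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
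\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\JK}{\mathrm{JK}}
\newcommand{\JKKW}{\mathrm{JKKW}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ext}{Ext}

\title{A classification of generalized intersection pairings\\ for vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu and Kiem compared four generalized intersection pairings on the stack of semistable bundles over a curve by wall crossing formulas. We determine all linear relations between these pairings. In genus at least two, the Joyce classes of a fixed slope generate a free Lie algebra, which is spanned by the Jeffrey--Kirwan classes. It consists exactly of the homology classes of the expected degree that satisfy the Virasoro constraints, where for integer slope in genus two we also require invariance under the Jacobian. As an application we decide, in every rank and degree, which of the four constructions agree.
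\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$, and let $\Mss_{r,d}$ be the rigidified stack of semistable bundles of rank $r$ and degree $d$ on $C$. It is smooth of dimension $(g-1)r^2+1$. We write
\[
n=\gcd(r,d),\qquad (r,d)=n\,(r_0,d_0).
\]
When $n>1$, some stabilizers are infinite, and there is no fundamental class in ordinary homology. Bu and Kiem \cite{BK} call a class in $\HH_{2\dim}(\Mss_{r,d})$ a \emph{generalized intersection pairing} if it restricts to the Borel--Moore fundamental class of the stable locus $\Ms_{r,d}$.

They study four such classes. Kirwan's partial desingularization gives $\JKKW_{r,d}$ \cite{Kir,JKKW}. Parabolic bundles with a small generic weight $c$ give the Jeffrey--Kirwan class $\JK_{r,d}(c)$ \cite{JK,JKKW}. Stable pairs give $\Pi J'_{r,d}$ \cite{Moc}, and wall crossing gives the Joyce class $J_{r,d}$ \cite{Joy}, which was computed in \cite{Bu}. The main theorem of \cite{BK} compares the last three by means of Joyce's Lie bracket. Its general form is
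\begin{equation}\label{eq:BK}
\JK_{r,d}(c)-J_{r,d}=\sum_{\substack{1^r=f_1+\dots+f_l\\ l>1,\ r_0\mid r_i}}
\frac{r_1!\cdots r_l!}{r!}\,\widetilde U(f_1,\dots,f_l;\mu_0,\mu_c)\,
[[\dots[J_{r_1,d_1},J_{r_2,d_2}],\dots],J_{r_l,d_l}],
\end{equation}
where $f_i\in\{0,1\}^r$, $r_i=|f_i|>0$, $d_i=r_id/r$, and $\widetilde U$ is Joyce's coefficient. Closely related wall crossing formulas are due to Moreira \cite{Mor}.

Formula \eqref{eq:BK} does not say whether its right-hand side vanishes. In \cite[\S8]{BK}, a bracket is shown to be non-zero for $(r,d)=(3,0)$ and $g=2,3$, and $\JKKW_{2,0}$ is distinguished from the other classes for $g=3$. Intersection cohomology pairings, for which see \cite{JKKW,FT}, cannot tell the classes apart \cite[Proposition 2.6]{BK}. This leaves the following problem.

\medskip
\noindent\textbf{Question.} Which linear relations hold between these pairings? Is there an intrinsic property that singles out the pairings reached by wall crossing?
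\medskip

To state the answer, let $\bar c$ be the mean of $c_1\le\dots\le c_r$ and put $w_i=\bar c-c_i$. For a uniformly random $\pi\in\fS_r$ and a subset $D\subset\{1,\dots,n-1\}$, put
\begin{equation}\label{eq:walk}
X_j=w_{\pi(1)}+\dots+w_{\pi(jr_0)},\qquad q_c(D)=\Pr\,(X_j>0\text{ for all }j\in D).
\end{equation}
Let $\fL=\bigoplus_j\fL_j$ be the Lie algebra generated by the classes $J_j=J_{jr_0,jd_0}$. In its enveloping algebra, define $S_j$ by $1+\sum S_j=\exp\sum J_j$. For $D=\{j_1<\dots<j_l\}$, put $S^D=S_{j_1}S_{j_2-j_1}\cdots S_{n-j_l}$.

\begin{maintheorem}
Let $g\ge2$, $r>0$ and $d\in\mathbb Z$.
\begin{enumerate}
\item \textnormal{(Proposition \ref{prop:closed}, Theorem \ref{thm:free})}
The Lie algebra $\fL$ is free on $J_1,J_2,\dots$, and
\[
\JK_{r,d}(c)-J_{r,d}=\sum_{D}(-1)^{|D|}\Bigl(q_c(D)-\frac1{|D|+1}\Bigr)S^D,
\]
where the $S^D$ are linearly independent. The classes $\JK_{r,d}(c)$ span $\fL_n$, and they satisfy exactly the same linear relations as the functions $q_c$.

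\item \textnormal{(Theorem \ref{thm:vir})}
Unless $g=2$ and $r\mid d$, a class in $\HH_{2\dim}(\Mss_{r,d})$ belongs to $\fL_n$ if and only if it satisfies the Virasoro constraints. If $g=2$ and $r\mid d$, it belongs to $\fL_n$ if and only if it satisfies the Virasoro constraints and is invariant under the Jacobian.

\item \textnormal{(Theorem \ref{thm:coincide})}
We have $\Pi J'_{r,d}=J_{r,d}$ if and only if $n\le2$. There is a weight with $\JK_{r,d}(c)=J_{r,d}$ if and only if
\[
n\le2,\qquad\text{or}\quad n=3\text{ and }\tbinom{r}{r/3}\text{ is even},\qquad\text{or}\quad n=r=4.
\]
For $n\ge4$ and $r\ne4$, the Joyce class is not even a convex combination of Jeffrey--Kirwan classes.

\item \textnormal{(Theorem \ref{thm:kirwan})}
For every $n\ge2$, the class $\JKKW_{r,d}$ lies outside $\fL_n$.
\end{enumerate}
\end{maintheorem}

Bojko, Lim and Moreira \cite{BLM} proved that the classes in $\fL$ satisfy the Virasoro constraints, so the new content of (ii) is the converse. We do not know whether the additional condition for $g=2$ and $r\mid d$ is needed. Parts (i), (iii) and (iv) have no exceptions.

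For (i), we construct cohomology classes whose Jeffrey--Kirwan pairings are Euler characteristics of spaces of stable flags. For (ii), we show that a solution of the Virasoro constraints is determined by its values on these classes. The closed formula in (i) is obtained by summing \eqref{eq:BK}, and has the shape of Reineke's solution of the Harder--Narasimhan recursion \cite{Rei}. Lie elements of a similar kind have been attached to generic half-spaces \cite{AM} and to random walks \cite{MNT}.

The paper is organized as follows. In \S\ref{sec:closed} we fix notation and derive the closed formula. In \S\ref{sec:free} we prove freeness, and in \S\ref{sec:vir} the characterization by Virasoro constraints. In \S\ref{sec:compare} we compare the four pairings, and \S\ref{sec:low} lists the smallest cases. We work over $\CC$. Coefficients are rational, except in \S\ref{sec:vir}, where they are extended to $\CC$.

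\section{Parabolic bundles and the Joyce class}\label{sec:closed}

\subsection{The Jeffrey--Kirwan class}

Fix $p\in C$. A parabolic bundle is a bundle $E$ with a full flag $F_\bullet$ in $E|_p$. A subbundle $E'$ determines the set $I(E')$ of indices $i$ at which $\dim(E'|_p\cap F_i)$ jumps.

Write $w(I)=\sum_{i\in I}w_i$. A vector $w\in\RR^r$ with sum zero is \emph{generic} if $w(I)\ne0$ for every proper non-empty $I$ whose size is divisible by $r_0$. All weights $c$ in this paper are generic and close to $0$ in the sense of \cite[Definition 4.2]{BK}. Then $w$ is generic, and $c$-semistability and $c$-stability are both equivalent to the following condition:
\begin{equation}\label{eq:stab}
E\text{ is semistable, and }w(I(E'))<0\text{ for all subbundles }0\ne E'\ne E\text{ of slope }d/r.
\end{equation}
Every generic $w$ comes from such a weight after reordering and positive rescaling. Neither operation changes $q_c$, so we also write $q_w$.

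The stable parabolic bundles form a smooth projective variety $\cP_{r,d}(c)$ with a universal bundle and a smooth morphism $\omega\colon\cP_{r,d}(c)\to\Mss_{r,d}$. By definition,
\[
\JK_{r,d}(c)=\frac1{r!}\,\omega_*\bigl([\cP_{r,d}(c)]\cap e(T_\omega)\bigr).
\]
Let $c^+$ be a small multiple of a generic weight near $(0,1,\dots,1)$. We use two results of Bu and Kiem: formula \eqref{eq:BK}, which is \cite[Theorem 7.3]{BK}, and the identity
\begin{equation}\label{eq:pair}
\Pi J'_{r,d}=\JK_{r,d}(c^+),
\end{equation}
which is noted after \cite[Theorem 7.4]{BK}.

\subsection{The free Lie algebra}

Let $\ff=\bigoplus_j\ff_j$ be the free Lie algebra on generators $x_j$ of degree $j\ge1$, and define $\ev\colon\ff\to\fL$ by $x_j\mapsto J_j$. From now on, $S_j$ and $S^D$ denote the elements of $U(\ff)$ defined by $1+\sum S_j=\exp\sum x_j$. The $S^D$ form a basis of $U(\ff)_n$, and
\begin{equation}\label{eq:log}
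x_n=\sum_D\frac{(-1)^{|D|}}{|D|+1}\,S^D.
\end{equation}
A second basis is $R_D=\sum_{D'\subset D}(-1)^{|D|-|D'|}S^{D'}$. For $\sigma\in\fS_n$, let $\Des\sigma=\{j:\sigma(j)>\sigma(j+1)\}$. The next lemma is part of the theory of noncommutative symmetric functions \cite[\S5]{NCSF}.

\begin{lemma}\label{lem:descent}
An element $u=\sum_Du_DR_D$ lies in $\ff_n$ if and only if $\sum_\sigma u_{\Des\sigma}\,y_{\sigma(1)}\cdots y_{\sigma(n)}$ is a Lie polynomial in the letters $y_i$.
\end{lemma}

\begin{proof}
Map $U(\ff)$ to the convolution algebra of the tensor Hopf algebra on the $y_i$, sending $S_j$ to the projection onto degree $j$. The polynomial in the statement is $u(y_1\cdots y_n)$, and it determines $u$. Its coproduct is $\sum_I(\Delta u)(y_I\otimes y_{I^c})$, where $y_I$ is the increasing word on $I$. Hence it is primitive if and only if $u$ is.
\end{proof}

\subsection{A closed wall crossing formula}

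For generic $w$, put
\[
K(w)=\sum_D(-1)^{|D|}q_w(D)\,S^D\in U(\ff)_n.
\]

\begin{proposition}\label{prop:closed}
We have $K(w)\in x_n+[\ff,\ff]_n$ and $\JK_{r,d}(c)=\ev K(w)$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:BK} writes $\JK_{r,d}(c)$ as the image of an element of $x_n+[\ff,\ff]_n$. By the definition of $\widetilde U$ in \cite[Definition 6.2]{BK}, this element is
\[
\sum_{1^r=f_1+\dots+f_l}\frac{r_1!\cdots r_l!}{r!}\,U(f_1,\dots,f_l;\mu_0,\mu_c)\,x_{r_1/r_0}\cdots x_{r_l/r_0},
\]
now with $l\ge1$. Regard the $f_i$ as subsets of $\{1,\dots,r\}$. Since $\mu_0$ is constant and $c$ is generic, $U$ is a sum over the ways of merging consecutive $f_i$ into sets $I_1,\dots,I_k$ such that $w(I_1\cup\dots\cup I_j)>0$ for all $j<k$. The summand is $(-1)^{k-1}/(l_1!\cdots l_k!)$, where $I_j$ is made of $l_j$ of the $f_i$.

Summing first over the terms with given $(I_1,\dots,I_k)$ yields
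\[
(-1)^{k-1}\,\frac{|I_1|!\cdots|I_k|!}{r!}\,S_{|I_1|/r_0}\cdots S_{|I_k|/r_0}.
\]
The fraction is the probability that $\pi$ lists first $I_1$, then $I_2$, and so on. The total is therefore $K(w)$.
\end{proof}

\begin{lemma}\label{lem:span}
The elements $K(w)$ span $\ff_n$.
\end{lemma}

\begin{proof}
Let $n=a+b$ with $a,b>0$, and take generic $w'\in\RR^{ar_0}$ and $w''\in\RR^{br_0}$. Perturb them, keeping their sums zero, so that the only proper non-empty subsets on which $w=(w',w'')$ sums to zero are $I=\{1,\dots,ar_0\}$ and $I^c$. Choose $w_\pm$ near $w$ with $\pm w_\pm(I)>0$.

By the preceding proof, $K(w_\pm)$ is a sum over chains of subsets with positive sum. Chains through $I$ occur only for $w_+$, chains through $I^c$ only for $w_-$, and all other chains are shared. Hence
\[
K(w_-)-K(w_+)=\binom{r}{ar_0}^{-1}[K(w'),K(w'')].
\]
By induction the span contains $[\ff,\ff]_n$. It then contains $x_n$ by Proposition \ref{prop:closed}.
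\end{proof}

\section{The Lie algebra generated by the Joyce classes}\label{sec:free}

In this section we construct a left inverse of $\ev$.

\subsection{Test classes}

Let $\mathcal F$ be the rigidified stack of filtered bundles whose successive quotients $E_1,\dots,E_n$ are stable of type $(r_0,d_0)$, with $E_1$ the subbundle. It is smooth over $(\Ms_{r_0,d_0})^n$, and the forgetful morphism $\kappa\colon\mathcal F\to\Mss_{r,d}$ is projective. Let $\pt_i$ be the point class of the $i$th factor, and let $z_i=c_1(\cE_i|_p)/r_0$. The differences $z_i-z_j$ are defined on $\mathcal F$. Put $m=(g-1)r_0^2\ge1$, and for $\sigma\in\fS_n$ define
\begin{equation}\label{eq:xi}
F_\sigma=\prod_{j=1}^{n-1}\frac1{z_{\sigma(j)}-z_{\sigma(j+1)}},\qquad
\xi_\sigma=\kappa_*\Bigl(\pt_1\cdots\pt_n\cdot F_\sigma\prod_{i<j}(z_i-z_j)^m\Bigr)\in\HH^{2\dim}(\Mss_{r,d}).
\end{equation}

We describe a cycle representing $\xi_\sigma$. Fix pairwise non-isomorphic $E_1,\dots,E_n$ and an affine cover $C=C_0\cup C_1$ with $p\in C_0$. For $i\ne j$, the sheaf $\mathcal Hom(E_j,E_i)$ has no global sections. So its sections over $C_0\cap C_1$ decompose as $\Gamma(C_0)\oplus V_{ij}\oplus\Gamma(C_1)$, with $V_{ij}\cong\Ext^1(E_j,E_i)$ of dimension $m$. By induction on $j-i$, every unipotent upper triangular gluing matrix factors uniquely as
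\begin{equation}\label{eq:factor}
g_0\,(1+a)\,g_1,\qquad a\in V=\bigoplus_{i<j}V_{ij},
\end{equation}
with $g_0,g_1$ unipotent upper triangular and regular on $C_0,C_1$. This also holds in families. Thus the fibre of $\mathcal F$ over $(E_1,\dots,E_n)$ is $[V/T]$, where $T=\Gm^n/\Gm$ acts on $V_{ij}$ with weight $z_i-z_j$.

Regard $\sigma(1),\dots,\sigma(n)$ as a path. Choose a line in $V_{ij}$ for each edge $\{i<j\}$ of this path, and let $W_\sigma$ be the sum of these lines. Computing the Euler class of $V/W_\sigma$ gives
\begin{equation}\label{eq:cycle}
\xi_\sigma=(-1)^{|\Des\sigma|}\,\kappa_*[W_\sigma/T].
\end{equation}

\begin{lemma}\label{lem:Phi}
The class $\xi_\sigma$ depends only on $D=\Des\sigma$. Writing it as $\xi_D$, we obtain a map
\[
\Phi\colon\HH_{2\dim}(\Mss_{r,d})\longrightarrow\ff_n,\qquad \Phi(\phi)=\sum_D\langle\phi,\xi_D\rangle R_D.
\]
\end{lemma}

\begin{proof}
Suppose that $\{i,i+1\}$ is not an edge of the path, and let $\sigma'$ be obtained by exchanging the values $i$ and $i+1$. The family of bundles over $[W_\sigma/T]$ is also the family attached to $\sigma'$ and the tuple with $E_i,E_{i+1}$ exchanged. Since \eqref{eq:xi} does not depend on the tuple, $\xi_\sigma=\xi_{\sigma'}$. The permutations with a given descent set are the linear extensions of a zigzag poset, so they are connected by such exchanges.

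By Lemma \ref{lem:descent} and Ree's criterion \cite[Theorem 3.1]{Reu}, it remains to show that $\sum F_\sigma=0$ when $\sigma$ runs over the shuffles of two non-empty complementary words. This sum has negative degree and at most simple poles along the diagonals $z_a=z_b$. If $a,b$ belong to different words, the residues of the terms containing $ab$ and $ba$ cancel. If they are consecutive in one word, the residue is a shorter sum of the same kind, which vanishes by induction. There are no other poles, so the sum is zero.
\end{proof}

\subsection{Pairing with the Jeffrey--Kirwan classes}

\begin{proposition}\label{prop:pairing}
We have
\[
\langle\JK_{r,d}(c),\xi_D\rangle=(-1)^{|D|}\Pr\bigl(\{j:X_j>0\}=D\bigr).
\]
Consequently $\Phi(\JK_{r,d}(c))=K(w)$.
\end{proposition}

\begin{proof}
Choose $\sigma$ with $\Des\sigma=D$. The weights of $W_\sigma$ form a basis of the character lattice of $T$, so $[W_\sigma/T]\cong[\mathbb A^1/\Gm]^{n-1}$. Let $Y$ be the pullback of $\cP_{r,d}(c)$ to this stack. It is projective, and smooth over $[\mathbb A^1/\Gm]^{n-1}$. The coordinate divisors therefore pull back to a normal crossing divisor $Z$, and $T_\omega|_Y=T_Y(-\log Z)$. Base change and the logarithmic Gauss--Bonnet theorem give
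\[
r!\,\langle\JK_{r,d}(c),\kappa_*[W_\sigma/T]\rangle=\chi(Y\setminus Z).
\]
Here $Y\setminus Z$ is the variety of stable flags on the bundle $E$ given by a point $a$ of the open orbit in $W_\sigma$.

Call $A\subset\{1,\dots,n\}$ \emph{closed} if $j\in A$ implies $i\in A$ for every edge $\{i<j\}$. A closed set defines a subbundle of $E$ with fibre $\bigoplus_{i\in A}E_i|_p$. Every subbundle $E'$ of slope $d/r$ is of this form. Indeed, its graded pieces are the $E_i$ for $i$ in some set $A$. Split the filtration over $C_0$ and $C_1$ compatibly with $E'$. The factorization \eqref{eq:factor} can then be performed among the matrices preserving $\bigoplus_{i\in A}E_i$, and its uniqueness proves the assertion.

Choose a basis of $E|_p$ adapted to $\bigoplus E_i|_p$. By \eqref{eq:stab}, the diagonal torus preserves the set of stable flags. So $\chi(Y\setminus Z)$ is the number of stable coordinate flags. For a coordinate flag, let $I_i$ be the set of positions occupied by the basis of $E_i|_p$, and put $X_j=w(I_{\sigma(1)}\cup\dots\cup I_{\sigma(j)})$. For a uniformly random coordinate flag, these numbers are distributed as in \eqref{eq:walk}. Stability says that
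\[
\sum_{i\in A}w(I_i)=\sum_{j=1}^{n-1}X_j\bigl(1_A(\sigma(j))-1_A(\sigma(j+1))\bigr)<0
\]
for every proper non-empty closed $A$. The coefficient of $X_j$ is non-positive for $j\in D$ and non-negative for $j\notin D$. Moreover, one of the two pieces obtained by removing the $j$th edge is closed. Hence stability is equivalent to $\{j:X_j>0\}=D$.

Together with \eqref{eq:cycle}, this proves the first formula. The second follows by expanding $R_D$ in the basis $S^{D'}$.
\end{proof}

\begin{theorem}\label{thm:free}
We have $\Phi\circ\ev=\mathrm{id}$. Thus $\fL$ is free on the Joyce classes. The classes $\JK_{r,d}(c)$ span $\fL_n$, and $\sum_c\lambda_c\JK_{r,d}(c)=0$ if and only if $\sum_c\lambda_cq_c=0$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:closed} and \ref{prop:pairing}, the map $\Phi\circ\ev$ fixes every $K(w)$. These span $\ff_n$ by Lemma \ref{lem:span}. The last assertion holds because the $S^D$ are a basis of $U(\ff)_n$.
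\end{proof}

Witt's formula now gives $\dim\fL_n=\frac1n\sum_{e\mid n}\mu(n/e)(2^e-1)$, where $\mu$ is the M\"obius function. Brackets restrict to zero on the stable locus \cite[\S6.1]{BK}. The generalized intersection pairings in $\fL_n$ therefore form the affine space $J_n+[\fL,\fL]_n$, which is the affine span of the Jeffrey--Kirwan classes.

\section{Characterization by the Virasoro constraints}\label{sec:vir}

\subsection{Descendents and primary functionals}

We recall the operators of \cite{BLM}. For $\alpha=(r,d)$, let $\fM_\alpha\supset\fM^{\mathrm{ss}}_\alpha\supset\fM^{\mathrm s}_\alpha$ be the \emph{non-rigidified} stacks of all, semistable and stable bundles. Let $\DD_\alpha$ be the free supercommutative algebra on symbols $\tau_i(\gamma)$, with $i\ge0$ and linear in $\gamma\in\HH^\bullet(C)$, modulo $\tau_0(\pt)=r$, $\tau_0(1)=d$ and $\tau_0(\HH^{1,0})=0$. For $\gamma\in\HH^{a,b}(C)$, we realize $\tau_i(\gamma)$ as
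\[
i!\int_C\ch_{i+1-a}(\cE)\,\gamma,
\]
a class of Hodge type $(i,i-a+b)$. By \cite{AB}, $\DD_\alpha$ surjects onto $\HH^\bullet(\fM_\alpha)$ and $\HH^\bullet(\fM_\alpha^{\mathrm{ss}})$.

Define $\tau(f,\gamma)$, linearly in $f\in\CC[t]$, by $\tau(t^i,\gamma)=\tau_i(\gamma)$. For $v\in\CC[t]$, define a derivation $\sR_v$ and an element $\sT_v$, both linear in $v$, by
\[
\sR_v\,\tau(f,\gamma)=\tau(vf',\gamma),\qquad
\sT_{t^{k+1}}=(1-g)\sum_{i+j=k}\tau_i(\pt)\tau_j(\pt).
\]
Put $\sL_v=\sR_v+\sT_v$, write $\partial$ for the operator with $v=1$, and put $z=\tau_1(\pt)/r$.

By a \emph{module} we mean a vector space $N$ with operators $\sL_v$, linear in $v$, and an operator $z$, such that $\partial$ is locally nilpotent, $[\partial,\sL_v]=\sL_{v'}$ and $[\partial,z]=1$. Then $N=N^0[z]$ with $N^0=\ker\partial$, so $N\mapsto N^0$ is exact. Let $N[t]^0$ be the kernel of $\partial+\partial_t$ on $N[t]$, and define
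\[
\sL\colon N[t]^0\longrightarrow N^0,\qquad \sum_at^aV_a\longmapsto\sum_a\sL_{t^a}V_a.
\]
A \emph{primary functional} on $N$ is a linear form on $N^0$ that kills the image of $\sL$. Suppose that $N$ has a finite filtration by submodules. A non-zero primary functional, restricted to the smallest step on which it is non-zero, induces a non-zero primary functional on the corresponding quotient.

The algebra $\DD_\alpha$ is a module, and $\DD_\alpha^0$ surjects onto $\HH^\bullet(\Mss_\alpha)$. A homology class on $\Mss_\alpha$ \emph{satisfies the Virasoro constraints} if it is primary on $\DD_\alpha$. This is the condition of \cite{BLM}: the elements of $\DD_\alpha[t]^0$ are the $e^{-t\partial}G$ with $G\in\DD_\alpha$, and $G\mapsto\sL(e^{-t\partial}G)$ is their operator $\sL_{\mathrm{wt}_0}$ up to sign. We use their result that the Joyce classes satisfy the constraints, also when $n>1$, and that the Lie bracket preserves the constraints \cite[Theorems A--C and the paragraph after Theorem A]{BLM}. By \eqref{eq:BK}, every Jeffrey--Kirwan class is primary.

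The Jacobian acts on $\Mss_\alpha$ by tensor product. We call a class $\phi$ \emph{invariant under the Jacobian} if the action map sends $\HH_1(\Jac C)\otimes\phi$ to zero. Jeffrey--Kirwan classes are invariant, because the action lifts to $\cP_\alpha(c)$ and $T_\omega$, and the fundamental class is invariant for degree reasons. On descendents, $\HH_1(\Jac C)$ acts by odd derivations that multiply $\ch(\cE)$ by classes in $\HH^1(C)$. We only need those given by $\beta\in\HH^{0,1}(C)$, namely
\[
\partial_\beta\,\tau(f,\gamma)=\tau(f',\beta\gamma).
\]
They commute with $\partial$ and $z$, and have Hodge type $(-1,0)$. An invariant class kills $\partial_\beta\DD^0_\alpha$.

\begin{theorem}\label{thm:vir}
Let $\phi\in\HH_{2\dim}(\Mss_{r,d})$ satisfy the Virasoro constraints. If $g=2$ and $r\mid d$, assume also that $\phi$ is invariant under the Jacobian. Then $\phi=\ev\Phi(\phi)\in\fL_n$. Conversely, every class in $\fL_n$ satisfies the constraints and is invariant under the Jacobian.
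\end{theorem}

The converse follows from the preceding discussion and Theorem \ref{thm:free}. To prove the first statement, we reduce it to the explicit modules studied next.

\subsection{Tensor densities with poles along diagonals}

For integers $m_{ij}=m_{ji}$ and $\nu_1,\dots,\nu_k$, consider the module
\[
N(m,\nu)=\prod_{i<j}(z_i-z_j)^{-m_{ij}}\cdot\CC[z_1,\dots,z_k],\qquad
\sL_v=\sum_i\bigl(v(z_i)\partial_{z_i}+(1-\nu_i)v'(z_i)\bigr),
\]
with $z=z_1$. Without poles, such modules were studied by Feigin and Fuchs \cite{FF}. For $\nu=0$, the lemma below is a variant of the logarithmic comparison theorem \cite{CNM}; see also \cite{Dot} for the link between logarithmic complexes and coinvariants of vector fields.

For $V\in N[t]^0$, writing $V'=\partial_tV$, we have
\begin{equation}\label{eq:L}
\sL(V)=\sum_i\Bigl(\partial_{z_i}\bigl(V(z_i)\bigr)-\nu_iV'(z_i)\Bigr).
\end{equation}
Multiplying by $(z_i-z_j)^{m_{ij}}$ and setting $z_i=z_j$ identifies $N/(z_i-z_j)N$ with a module $N(\bar m,\bar\nu)$ in the variables other than $z_i$. Here
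\begin{equation}\label{eq:contract}
\bar m_{jl}=m_{jl}+m_{il},\qquad\bar\nu_j=\nu_i+\nu_j+m_{ij}-1,
\end{equation}
and the other parameters are unchanged. We call this module a \emph{contraction}. Put $P_i=\prod_{j<i}(z_i-z_j)^{m_{ij}}$.

\begin{lemma}\label{lem:key}
Assume that all $m_{ij}\ge1$ and all $\nu_i\ge0$. Let $\phi$ be a primary functional on $N=N(m,\nu)$.
\begin{enumerate}
\item Let $\nu\ne0$. Suppose that there is a set $\Sigma$, possibly empty, such that $\phi$ kills $P_iN^0$ for $i\in\Sigma$, and $m_{ij}\ge2$ whenever $i,j\notin\Sigma$ and $\nu_i,\nu_j>0$. Then $\phi=0$.
\item If $\nu=0$ and $\phi\ne0$, then $\phi(F_\sigma)\ne0$ for some $\sigma\in\fS_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $k$. If $\Sigma$ is empty, renumber so that $\nu_k>0$. For $G\in N^0$, take
\[
V=(t-z_k)\prod_{j<k}(t-z_j)^{m_{jk}}\,G.
\]
Then $V(z_j)=0$ for all $j$, and $V'(z_j)=0$ whenever $j<k$ and $\nu_j>0$. By \eqref{eq:L}, $\sL(V)=-\nu_kP_kG$. So we may replace $\Sigma$ by $\{k\}$.

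Now let $i=\min\Sigma$. If $i=1$, then $P_i=1$ and we are done. Otherwise, descend from $N$ to $P_iN$ by multiplying by the linear factors $z_i-z_j$ of $P_i$ one at a time, \emph{using those with $\nu_j=0$ first}. If $\phi\ne0$, it induces a non-zero primary functional on one of the successive quotients. This quotient is the contraction, along some $z_i=z_j$ with $j<i$, of a module $N(m',\nu)$. Here $m'_{ij}\ge1$, all $m'_{il}\ge0$, and $m'$ differs from $m$ only at pairs $(i,l)$ with $l<i$.

We check the hypotheses for this contraction and the set $\Sigma\setminus\{i\}$. By \eqref{eq:contract}, all multiplicities are positive, and $\bar\nu$ is non-negative and non-zero. For $l>i$, the polynomial $P_l$ restricts to the corresponding polynomial of the contraction, so the vanishing conditions persist. Finally, let $l\notin\Sigma$, $l\ne j$ and $\nu_l>0$. If $\nu_j>0$, then $\bar m_{jl}\ge m_{jl}\ge2$. If $\nu_j=0$, no factor $z_i-z_l$ has been used, so $\bar m_{jl}=m_{jl}+m_{il}\ge2$. The induction hypothesis now gives a contradiction.

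(ii) We first show that the space of primary functionals has dimension at most $(k-1)!$. This is clear for $k=1$. For $k\ge2$, take $V=\prod_{j<k}(t-z_j)\,G$ in \eqref{eq:L}. It follows that $\phi$ kills $\partial_{z_k}(P_kN^0)$. The space $P_kN^0$ consists of the polynomials in $z_k-z_1$ with coefficients in the space $N^0$ for the first $k-1$ variables. So $\partial_{z_k}$ maps it onto itself, and $\phi$ kills $P_kN^0$.

Filter $N/P_kN$ as before. A contraction with $m'_{kj}\ge2$ has exactly one positive $\bar\nu_j$, so it has no non-zero primary functional by (i). There are $k-1$ remaining contractions, and they have $\bar\nu=0$. The bound follows by induction.

For $\sigma'\in\fS_k$ fixing $1$, set $z_1=0$ and take $\res_{z_{\sigma'(k)}=0}\cdots\res_{z_{\sigma'(2)}=0}$. This functional kills partial derivatives of translation-invariant functions, so it is primary by \eqref{eq:L}. When $\sigma(1)=1$, its value on $F_\sigma$ is $\pm\delta_{\sigma\sigma'}$. These $(k-1)!$ functionals therefore form a basis, and (ii) follows.
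\end{proof}

\subsection{A filtration of the cohomology}

We use classes of the kind that appear in the generalized Mumford relations \cite{EK}. The compatibility of such relations with Virasoro operators was established for sheaves on $\PP^2$ in \cite{KLMP}. That the operators descend to semistable stacks on curves is noted in \cite[Remark 4.11]{LM}. We prove the refinement that we need.

Fix $\alpha=(r,d)$. Order the types $\alpha_1=(r_1,d_1)$ with $0<r_1<r$ and $d_1/r_1\ge d/r$ by decreasing slope, and then by increasing rank. Let $U=U(\alpha_1)\subset\fM_\alpha$ be the open substack of bundles with no subsheaf of a type earlier than $\alpha_1$. It is a quotient stack of finite type. Let $\kappa\colon\cQ\to U$ be the relative Quot scheme of subsheaves of type $\alpha_1$, and let $U^+(\alpha_1)$ be the complement of its image.

By the definition of $U$, these subsheaves are saturated and stable. So $\cQ$ is open in the stack of extensions, which is a vector bundle stack over $\fM_{\alpha_1}\times\fM_{\alpha_2}$, where $\alpha_2=\alpha-\alpha_1$. In particular, $\cQ$ is smooth of dimension $\dim U+\chi(\alpha_1,\alpha_2)$. We identify $\DD_{\alpha_1}\otimes\DD_{\alpha_2}$ with $\DD_{\alpha_1}\otimes\DD_\alpha$ by $\tau=\tau^{(1)}+\tau^{(2)}$, and write
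\[
\delta v(s,t)=\frac{v(s)-v(t)}{s-t}.
\]

\begin{lemma}\label{lem:M}
There is a $\DD_\alpha$-linear map $\sM\colon\DD_{\alpha_1}\otimes\DD_{\alpha_2}\to\DD_\alpha$ with the following properties.
\begin{enumerate}
\item $\sM(G)|_U=\kappa_*(G|_\cQ)$.
\item $\sM$ commutes with the $\partial_\beta$, and $\sL_v\sM=\sM\,(\sL^{(1)}_v+\sL^{(2)}_v+\Theta_v)$ for elements $\Theta_v$, linear in $v$, with $\Theta_1=0$ and $\partial\Theta_v=\Theta_{v'}$.
\item If $d_1/r_1=d/r$, the restriction of $\Theta_v$ to $B\Gm^2$ at any pair $(E_1,E_2)$ is $-(g-1)r_1r_2\,\delta v(z_1,z_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cK=-R\mathrm{Hom}(\cE_1,\cE)$, and let $\ell$ be its rank. Grothendieck--Riemann--Roch and the K\"unneth formula give $l!\ch_l\cK=B((t-s)^l)$. Here $B\colon\CC[s,t]\to\DD_{\alpha_1}\otimes\DD_\alpha$ is the linear map
\[
B(f(s)h(t))=\tau^{(1)}(f,1)\tau(h,\pt)-\tau^{(1)}(f,\pt)\tau(h,1)+(g-1)\tau^{(1)}(f,\pt)\tau(h,\pt)+\cdots,
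\]
and the dots stand for a fixed linear combination of terms $\tau^{(1)}(f,\gamma)\tau(h,\gamma')$ with $\gamma,\gamma'$ odd. The map $B$ intertwines $v(s)\partial_s+v(t)\partial_t$ with the diagonal action of $\sR_v$.

Define $\cK^0$ formally by $\ch\cK^0=\exp(z_1)\ch\cK$. Its Chern classes lie in $\DD^0_{\alpha_1}\otimes\DD_\alpha$. Fix a weight $c$ for $\alpha_1$, and put
\[
e=\sum_{j\ge0}c_j(\cK^0)(-z_1)^{\ell-j},\qquad
\sM(G)=-\bigl\langle\JK_{\alpha_1}(c),\res_{z_1}(Ge)\bigr\rangle.
\]
Here $\res_{z_1}$ takes the coefficient of $z_1^{-1}$ in $(\DD^0_{\alpha_1}\otimes\DD_\alpha)((z_1^{-1}))$.

(i) On $\cP_{\alpha_1}(c)\times U$, represent $R\mathrm{Hom}(\cE_1,\cE)$ by a map of vector bundles $\cK_0\to\cK_1$. The zero scheme of $\mathcal O(-1)\to\cK_1$ on $\PP(\cK_0)$ parametrizes non-zero maps $E_1\to E$ up to scale. Such a map is injective, since otherwise its image would have an earlier type. So the zero scheme is the bundle of full flags in $E_1|_p$ over $\cQ$. It has the expected dimension $\dim\cP_{\alpha_1}(c)+\dim U+\chi(\alpha_1,\alpha)-1$, and its universal subsheaf is $\cE_1(-1)$.

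Let $h=c_1(\mathcal O(1))$. The pushforward of $G$ from the zero scheme is the coefficient of $h^{-1}$ in
\[
G\cdot c_{\mathrm{top}}(\cK_1(1))/c_{\mathrm{top}}(\cK_0(1))=Ge,\qquad z_1=c_1(\cE_1|_p)/r_1-h.
\]
This coefficient is $-\res_{z_1}(Ge)$. Since $e(T_\omega)/r_1!$ has degree one on the flag varieties, (i) follows.

(ii) Extending $B$ linearly over Laurent series in $z_1^{-1}$, we have
\[
e=(-z_1)^\ell\exp B\Bigl(\log\Bigl(1-\frac{t-s+z_1}{z_1}\Bigr)\Bigr),
\]
which is an expansion of $\exp B(\log(t-s))$. The operator $\sR_v$ raises the degree in $z_1$ by at most $\deg v$, so it acts on these series. In the chain rule, the terms containing $\sR_vz_1$ cancel, and we obtain
\begin{equation}\label{eq:euler}
\sR_ve=B(\delta v)\,e.
\end{equation}

Next, let $V=\sum t^aV_a\in\DD_{\alpha_1}[t]^0$ and $j\in\mathbb Z$. Extending $\sL$ by the same formula, we have
\[
\sL(z_1^jV)=z_1^j\,\sL(V)+jz_1^{j-1}\sum_a(\sR_{t^a}z_1)V_a.
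\]
The last sum is killed by $\partial$. Hence $\res_{z_1}\sL(z_1^jV)=\delta_{j,-1}\sL(V)$, which is killed by $\JK_{\alpha_1}(c)$. The elements $z_1^jV$ span $\DD_{\alpha_1}[z_1^{-1},t]$. Therefore $\langle\JK_{\alpha_1}(c),\res_{z_1}(-)\rangle$ kills the image of every $\sL_v^{(1)}$. Applying this to $Ge$ and using \eqref{eq:euler} proves the intertwining formula, with
\[
\Theta_v=\sT_v-\sT_v^{(2)}+B(\delta v).
\]
Also $\partial_\beta e=0$, because the variations of $\ch(\cE_1^\vee)$ and $\ch(\cE)$ cancel. As $\JK_{\alpha_1}(c)$ is invariant under the Jacobian, $\sM$ commutes with $\partial_\beta$.

(iii) On $B\Gm^2$ we have $\tau^{(i)}(f,\pt)=r_if(z_i)$ and $\tau^{(i)}(f,1)=d_if(z_i)$, and odd classes vanish. For equal slopes, the first two terms of $B$ cancel. So $\Theta_v$ restricts to
\[
(1-g)\bigl(r_1^2v'(z_1)+2r_1r_2\,\delta v(z_1,z_2)\bigr)+(g-1)\bigl(r_1^2v'(z_1)+r_1r_2\,\delta v(z_1,z_2)\bigr).\qedhere
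\]
\end{proof}

Let $Q_j$ be the image of $\DD_{jr_0,jd_0}$ in $\HH^\bullet(\fM^{\mathrm s}_{jr_0,jd_0})$. Then $Q_j=A_j[z]$, where $A_j$ is a subalgebra of $\HH^\bullet(\Ms_{jr_0,jd_0})$. For a composition $(n_1,\dots,n_k)$ of $n$, put $r_i=n_ir_0$ and $m_{ij}=(g-1)r_ir_j$.

\begin{proposition}\label{prop:filtration}
The operators $\sR_v$ and $\partial_\beta$ descend to $Q_n$ and to $\HH^\bullet(\fM^{\mathrm{ss}}_{r,d})$. The latter has a finite filtration by ideals preserved by these operators, with quotients indexed by the compositions of $n$. The quotient for $(n_1,\dots,n_k)$ receives a $\DD_{r,d}$-linear surjection from $Q_{n_1}\otimes\dots\otimes Q_{n_k}$, of degree $2\sum_{i<j}m_{ij}$. This surjection commutes with the $\partial_\beta$, and intertwines $\sum_i\sL_v^{(i)}+\Theta_v$ with $\sL_v$, where
\[
\Theta_v\equiv-\sum_{i<j}m_{ij}\,\delta v(z_i,z_j)
\]
modulo the elements of positive degree in the $A_{n_i}$. The composition $(1,\dots,1)$ gives the smallest step, and its surjection is the pushforward from the stack of filtered bundles.
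\end{proposition}

\begin{proof}
The $\partial_\beta$ come from the action of the Jacobian, which preserves all the substacks involved. So we only have to consider $\sR_v$.

We first show that $\sR_v$ descends to $\HH^\bullet(\fM_\alpha)$. In rank one this ring is $\HH^\bullet(\Jac C)[z]$. The descendents have the forms $f(z)$, $\bar\psi f(z)$, $\psi f'(z)$ and $df(z)-\theta f'(z)$, where $\bar\psi,\psi,\theta$ have types $(0,1),(1,0),(1,1)$. Thus $\sR_v$ descends to the derivation with $z\mapsto v(z)$, $\psi\mapsto v'(z)\psi$ and $\bar\psi\mapsto0$.

In higher rank, it suffices to see that restriction to the stacks $\prod_i\fM_{1,d_i}$, over all $(d_i)$ with sum $d$, is jointly injective. By \cite{AB}, $\HH^\bullet(\fM_\alpha)$ is freely generated by the K\"unneth components of positive degree of the Chern classes. They restrict to the components of the elementary symmetric functions of $z_i+\psi_i+d_i\pt$, where $\psi_i$ is the part in $\HH^1\otimes\HH^1(C)$. These are polynomial in the $d_i$, which may therefore be treated as variables. The resulting change of variables is generically \'etale, since the elementary symmetric functions have non-zero Jacobian determinant. This proves injectivity.

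Let $I(\alpha_1)\subset I^+(\alpha_1)\subset\DD_\alpha$ be the kernels of restriction to $U(\alpha_1)$ and $U^+(\alpha_1)$. We claim that
\begin{equation}\label{eq:ideal}
I^+(\alpha_1)=I(\alpha_1)+\operatorname{im}\sM.
\end{equation}
We use two standard facts on weights, which pass to quotient stacks by finite-dimensional approximation \cite[\S8.2]{Del}. On the lowest weight parts of Borel--Moore homology, both restriction to an open subset and pushforward along a proper surjection are surjective. An element of $I^+(\alpha_1)$ gives a class of lowest weight on $U$ supported on $\kappa(\cQ)$. It is therefore the pushforward of a class of lowest weight on $\cQ$. That class extends to the stack of extensions, so it is a descendent. Now \eqref{eq:ideal} follows from Lemma \ref{lem:M}(i).

In each degree, $I(\alpha_1)$ is the kernel of $\DD_\alpha\to\HH^\bullet(\fM_\alpha)$ once the slope of $\alpha_1$ is large, since the codimension of the complement of $U(\alpha_1)$ tends to infinity. By \eqref{eq:ideal} and Lemma \ref{lem:M}(ii), all these ideals are preserved by $\sL_v$, and hence by $\sR_v$. They include the kernels of restriction to the semistable and stable stacks.

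The types $\alpha_1=a(r_0,d_0)$, for $a=1,\dots,n-1$, now give a filtration of $\HH^\bullet(\fM^{\mathrm{ss}}_\alpha)$ with top quotient $Q_n$. For these types, $\cQ$ maps to $\fM^{\mathrm s}_{\alpha_1}\times\fM^{\mathrm{ss}}_{\alpha_2}$. So $\sM$ induces a surjection
\[
Q_a\otimes\HH^\bullet(\fM^{\mathrm{ss}}_{\alpha_2})\longrightarrow I^+(\alpha_1)/I(\alpha_1).
\]
Refine the filtration using the inductively constructed filtration of the second factor. Multiplication by $\Theta_v$ preserves it, and lifts through the inductive surjections because they are $\DD_{\alpha_2}$-linear. Lemma \ref{lem:M} then gives the stated properties. For $a=1$ we have $U=\fM^{\mathrm{ss}}_\alpha$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vir}}

After subtracting $\ev\Phi(\phi)$, we may assume that $\phi$ kills every $\xi_\sigma$. Suppose that $\phi\ne0$. By Proposition \ref{prop:filtration}, it induces a non-zero primary functional, again denoted by $\phi$, on
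\[
N=A[z_1,\dots,z_k],\qquad A=A_{n_1}\otimes\dots\otimes A_{n_k},
\]
for some composition of $n$.

We compute $\sL_v$ modulo terms that raise the degree in $A$. Let $a\in A_{n_i}$ be bihomogeneous, with first Hodge index $h$. Then $\partial^l\sR_{t^{l+1}}a=(l+1)!\,ha$. By homogeneity, $\sR_va\equiv h\,v'(z_i)a$. Similarly $\sR_vz_i\equiv v(z_i)$, and $\sT^{(i)}_v\equiv(1-g)r_i^2v'(z_i)$.

Choose bihomogeneous bases of the $A_{n_i}$. When $r_i=1$, use monomials in bases of $\HH^{1,0}$ and $\HH^{0,1}$ of the Jacobian. For a tensor product $a=a_1\otimes\dots\otimes a_k$ of basis elements, with first Hodge indices $h_i$, put
\[
\nu_i(a)=(g-1)r_i^2+1-h_i.
\]
This is non-negative, because the stable moduli space has dimension $(g-1)r_i^2+1$. The map $af\mapsto f\prod_{i<j}(z_i-z_j)^{-m_{ij}}$ identifies the leading part of $\sL_v$ on $a\,\CC[z_1,\dots,z_k]$ with the action on $N(m,\nu(a))$. Let $\phi_a$ be the restriction of $\phi$ to this summand.

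Among the $a$ with $\phi_a\ne0$, choose one of maximal degree, and then with $\nu(a)$ lexicographically minimal. Maximality of the degree makes $\phi_a$ primary on $N(m,\nu(a))$. We claim that $\nu(a)=0$. If $(g,r_0)\ne(2,1)$, then all $m_{ij}\ge2$, and the claim follows from Lemma \ref{lem:key}(i) with $\Sigma$ empty.

If $(g,r_0)=(2,1)$, let $\Sigma$ consist of the $i$ with $r_i=1$ and $\nu_i(a)>0$. The condition on $m$ in Lemma \ref{lem:key}(i) holds. For $i\in\Sigma$, the monomial $a_i$ omits a generator of type $(1,0)$, so $a_i=\partial_\beta b$ for some $\beta$ and some monomial $b$. Let $a^+$ be $a$ with $a_i$ replaced by $b$. For a translation-invariant polynomial $f$, put
\[
V=a^+f\int_{z_1}^t\prod_{j<i}(u-z_j)\,du\ \in N[t]^0.
\]
Being primary and invariant under the Jacobian, $\phi$ kills $\partial_\beta\sL(V)-\sL(\partial_\beta V)$. Modulo terms whose degree in $A$ exceeds $\deg a$, this element is
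\[
\sum_l\partial_\beta^{(l)}V'(z_l)=\sum_{l\ge i}f\prod_{j<i}(z_l-z_j)\cdot\partial_\beta^{(l)}a^+.
\]
The terms with $l>i$ have the same degree in $A$ as $a$ and lexicographically smaller $\nu$, so $\phi$ kills them. Hence $\phi_a$ kills all multiples of $\prod_{j<i}(z_i-z_j)$, and in particular those of $P_i$. Lemma \ref{lem:key}(i) again proves the claim.

By Lemma \ref{lem:key}(ii), $\phi_a(F_\sigma)\ne0$ for some $\sigma\in\fS_k$. Since $\phi$ has degree $2\dim\Mss_{r,d}$, we obtain
\[
\deg a+2(1-k)+4\sum_{i<j}m_{ij}=2(g-1)r^2+2,
\qquad\text{that is,}\qquad
\deg a=2\sum_i\bigl((g-1)r_i^2+1\bigr).
\]
So each $a_i$ is a non-zero class of top degree on the connected manifold $\Ms_{n_ir_0,n_id_0}$. This manifold is non-compact for $n_i>1$. Thus every $n_i$ equals $1$, and $a$ is a multiple of $\pt_1\cdots\pt_n$. By the last assertion of Proposition \ref{prop:filtration}, $\phi_a(F_\sigma)$ is a multiple of $\langle\phi,\xi_\sigma\rangle=0$. This contradiction completes the proof. \qed

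\section{Comparing the generalized intersection pairings}\label{sec:compare}

\subsection{Parabolic bundles, stable pairs and the Joyce class}

By Theorem \ref{thm:free} and \eqref{eq:log}, we have $\JK_{r,d}(c)=J_{r,d}$ if and only if $q_c(D)=1/(|D|+1)$ for all $D$. We now decide when this happens.

Call a subset $I\subset\{1,\dots,r\}$ of size $r_0$ a \emph{block}, and let $\varepsilon(I)=\pm1$ be the sign of $w(I)$. The increments of the walk \eqref{eq:walk} are the sums over the blocks of a random partition. Let $N$ be the number of positive blocks in this partition, so that $1\le N\le n-1$ for $n\ge2$. The increments are exchangeable and sum to zero. Hence, for $n\ge3$,
\begin{equation}\label{eq:moments}
q_c(\{1\})=\frac{\mathbb E[N]}n,\qquad
q_c(\{1,n-1\})=\frac{\mathbb E[N(n-N)]}{n(n-1)},\qquad
q_c(\{1,\dots,n-1\})=\frac1n.
\end{equation}
The last equality holds because exactly one cyclic rotation of the increments has all proper partial sums positive.

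\begin{lemma}\label{lem:const}
Let $n\ge3$ and $r_0\ge2$. If $N$ is constant, then there is an index $i$ such that the sign of a block depends only on whether it contains $i$. In particular, $N=1$ or $N=n-1$.
\end{lemma}

\begin{proof}
For a set $A$ of size $r_0-1$ avoiding $i$ and $j$, consider $\delta_{ij}=\varepsilon(A\cup i)-\varepsilon(A\cup j)$. Exchanging $i$ and $j$ in a partition shows that disjoint sets $A$ give the same value. Any two sets $A$ are both disjoint from a third, so $\delta_{ij}$ is independent of $A$. It follows that $\delta_{il}+\delta_{lj}=\delta_{ij}$. If $\delta_{ij}=2$, then blocks containing $i$ but not $j$ are positive, and blocks containing $j$ but not $i$ are negative.

Both signs occur, so some $\delta_{ij}$ equals $2$. For every other $l$, exactly one of $\delta_{il}$ and $\delta_{lj}$ equals $2$. If $\delta_{il}=\delta_{l'j}=2$ with $l,l'\notin\{i,j\}$, a block containing $l,l'$ and avoiding $i,j$ would have both signs. So either $\delta_{il}=2$ for all $l\ne i$, or $\delta_{lj}=2$ for all $l\ne j$. The required index is $i$ in the first case and $j$ in the second.
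\end{proof}

\begin{theorem}\label{thm:coincide}
If $n\le2$, then $\JK_{r,d}(c)=\Pi J'_{r,d}=J_{r,d}$ for all $c$. For $n\ge3$, the following hold.
\begin{enumerate}
\item $\Pi J'_{r,d}\ne J_{r,d}$. Moreover, $\JK_{r,d}(c)=\Pi J'_{r,d}$ if and only if $w_2+\dots+w_{r_0+1}<0$.
\item If $n=3$, then $\JK_{r,d}(c)=J_{r,d}$ if and only if exactly half of all blocks are positive. Such a weight exists if and only if $\binom r{r_0}$ is even.
\item If $n=r=4$, then $\JK_{r,d}(c)=J_{r,d}$ if and only if $c_2<\bar c<c_3$.
\item In all other cases, $J_{r,d}$ lies outside the convex hull of the classes $\JK_{r,d}(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\le2$ we have $[\ff,\ff]_n=0$, so Proposition \ref{prop:closed} and \eqref{eq:pair} apply.

(i) Since $w_1\ge\dots\ge w_r$, the inequality says that every block avoiding $1$ is negative. It holds for $c^+$. Whenever it holds, $X_j>0$ if and only if $1$ belongs to one of the first $j$ blocks. Thus $q_c=q_{c^+}$, and $q_{c^+}(\{1\})=1/n\ne1/2$.

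Conversely, $q_c=q_{c^+}$ forces $N=1$ by \eqref{eq:moments}. The positive blocks are then those containing a fixed index $i$, by Lemma \ref{lem:const} if $r_0\ge2$ and trivially if $r_0=1$. Since $w_1\ge w_i$, we have $i=1$.

(ii) Here $q_c(\{1\})+q_c(\{2\})=1$ and $q_c(\{1,2\})=1/3$. So the only condition is $q_c(\{1\})=1/2$, which requires $\binom r{r_0}$ to be even. Let $w^+$ be the vector attached to $c^+$, and move along a general path from $w^+$ to $-w^+$. The number of positive blocks changes from $\frac13\binom r{r_0}$ to $\frac23\binom r{r_0}$. Different blocks define different hyperplanes, so this number changes in steps of one and takes every intermediate integer value.

(iii) Here $N$ is the number of positive $w_i$, and $N=2$ is necessary by \eqref{eq:moments}. Suppose that $N=2$. Taking complements shows that exactly two of the four pairs with entries of opposite signs have positive sum. Counting gives $q_c(D)=1/2$ for $|D|=1$ and $q_c(D)=4/12$ for $|D|=2$. The remaining value is $1/4$ by \eqref{eq:moments}.

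(iv) It suffices to show that $q_c(\{1,n-1\})<1/3$ for every $c$. For $n\ge5$, \eqref{eq:moments} bounds this probability by $n/(4n-4)<1/3$. For $n=4$ the bound is $1/3$, with equality only if $N$ is identically $2$. Lemma \ref{lem:const} excludes this when $r_0\ge2$.
\end{proof}

\subsection{The partial desingularization}

Let $n\ge2$, and let $\Gamma\subset\Jac C$ be an Abel--Jacobi curve. Choose stable bundles $E_1,E_2$ of types $(r_0,d_0)$ and $(r-r_0,d-d_0)$ such that $E_2\not\cong E_1\otimes L$ for all $L\in\Gamma$. This is possible because $\dim\Ms_{r_0,d_0}\ge2$. Normalize the Poincar\'e bundle at $p$. The bundles $(E_1\otimes L)\oplus E_2$ define a proper representable morphism $\Gamma\times B\Gm\to\Mss_{r,d}$. Its source has dimension zero, so the pushforward of $1$ is a class $\eta\in\HH^{2\dim}(\Mss_{r,d})$.

\begin{theorem}\label{thm:kirwan}
Every class in $\fL_n$ vanishes on $\eta$. On the other hand, with $m=(g-1)r_0(r-r_0)$,
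\[
\langle\JKKW_{r,d},\eta\rangle=g\,r_0(r-r_0)\,4^{-m}\binom{2m}m\ne0.
\]
\end{theorem}

\begin{proof}
The pullback of $\cP_{r,d}(c)$ to $\Gamma\times B\Gm$ is $\Gamma\times[\mathrm{Fl}^{\mathrm s}/\Gm]$, where $\mathrm{Fl}^{\mathrm s}$ is the variety of stable flags. The bundle $T_\omega$ comes from the second factor, so its Euler class integrates to zero. Theorem \ref{thm:free} gives the first assertion.

Consider the open substack of bundles that are stable or have exactly two Jordan--H\"older factors, which are non-isomorphic. It is the preimage of an open subset of the good moduli space, and it contains the support of $\eta$. Its only infinite stabilizers are the groups $\Gm$ at the split bundles, which form a smooth closed substack. Over this open substack, Kirwan's construction blows up the split locus and removes the strict transform of the strictly semistable locus \cite[\S\S6--7]{Kir}.

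Over $\Gamma\times B\Gm$, the normal bundle of the split locus is $\mathcal N=V_+\oplus V_-$. Here
\[
V_+=\Ext^1(E_2,E_1\otimes L),\qquad V_-=\Ext^1(E_1\otimes L,E_2)
\]
have weights $z$ and $-z$. By Grothendieck--Riemann--Roch, both have rank $m$ and degree $\delta=g\,r_0(r-r_0)$ on $\Gamma$. The exceptional divisor pulls back to a $\mu_2$-gerbe $Y$ over $\PP V_+\times_\Gamma\PP V_-$. The excess intersection formula gives
\[
\langle\JKKW_{r,d},\eta\rangle=\int_Yc_{2m-1}\bigl(\mathcal N/\mathcal O(-1)\bigr).
\]

Put $s=(\delta/m)\,\pt_\Gamma$, so that $s^2=0$ and the Chern roots of $V_\pm$ may all be taken to be $s\pm z$. Put $y=c_1(\mathcal O(1))+s$, $a=y+z$ and $b=y-z$. On $Y$ we have
\[
a^m=b^m=0,\qquad\int_Ys\,(ab)^{m-1}=\frac\delta{2m}.
\]
The integrand is the polynomial
\[
\frac{(y^2-z^2)^m-(s^2-z^2)^m}{y-s}=(y+s)\sum_{j=0}^{m-1}(ab)^{m-1-j}(-z^2)^j.
\]
The terms without $s$ have degree $2m-1$ in $a,b$, and so vanish. Since $z=(a-b)/2$, the coefficient of $(ab)^j$ in $(-z^2)^j$ is $4^{-j}\binom{2j}j$. The integral is therefore
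\[
\frac\delta{2m}\sum_{j=0}^{m-1}4^{-j}\binom{2j}j=\delta\,4^{-m}\binom{2m}m.\qedhere
\]
\end{proof}

\section{Computation in low ranks}\label{sec:low}

For $n=1,\dots,7$, the dimension of $\fL_n$ is $1,1,2,3,6,9,18$.

For $n=2$, the Joyce class is thus the only generalized intersection pairing that satisfies the hypotheses of Theorem \ref{thm:vir}. It differs from $\JKKW_{r,d}$ in every genus $g\ge2$.

For $n=3$, Proposition \ref{prop:closed} reads
\[
\JK_{r,d}(c)=J_3+\bigl(q_c(\{1\})-\tfrac12\bigr)[J_2,J_1],
\]
and the bracket is never zero. For $r=3$, this recovers the coefficients $\mp1/6$ of \cite[\S8.1]{BK}. The numbers $\binom r{r/3}$ for $r=3,6,9$ are $3,15,84$. So rank $9$ is the first rank with $n=3$ in which the Joyce class is a Jeffrey--Kirwan class.

For $(r,d)=(4,0)$, the class $\JK_{4,0}(c)$ depends only on the number of $c_i$ below the mean. When this number is $1$ or $3$, we obtain the two classes
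\[
J_4\mp\tfrac14[J_3,J_1]+\tfrac1{24}[[J_2,J_1],J_1]
\]
of \cite[\S8.1]{BK}. When it is $2$, we obtain $J_4$ itself. These three classes form a basis of $\fL_4$.

\end{document}
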